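# Self-binding of emergent quasiparticles: Spinon droplets and phase separation in a three-dimensional $\mathbb Z_2$ gauge theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spinon in a $\mathbb Z_2$ spin liquid lowers its kinetic energy by expelling thermal visons. In three dimensions (3D), simulations and a phenomenological model of one spinon indicate a depleted sphere of radius $\sim T^{-1/5}$. We solve the low-temperature equilibrium problem for hard-core spinons, from one particle to a dilute gas in the thermodynamic limit. We prove that the free energy is the minimum of a parameter-free functional, with a relative error that vanishes as a power of $T$, uniformly in the spinon number. This establishes the spherical shape and corrects its radius. It also shows that the depletion regions merge: up to order $T^{-1/4}$ spinons share a single sphere. At finite density the system separates into a vison-free spinon liquid of density $0.592\,T^{1/2}$, in units of the hopping, and a disordered vison background. At chemical potentials between zero and the onset of this liquid, the spinon density is only $\exp[-(15.65+o(1))T^{-3/5}]$. The binding is caused entirely by mutual statistics.

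## I. Introduction

Quantum spin liquids support fractionalized excitations whose mutual statistics can have visible effects well above the temperature at which topological order sets in [1–3]. In $\mathbb Z_2$ spin liquids there is a regime where spinons hop coherently while visons form a slow thermal background. Hart, Wan, and Castelnovo found that, in two dimensions, a spinon then clears a patch of visons and localizes inside it [3].

Kim, De Tomasi, and Castelnovo extended this picture to 3D [4]. They located a mobility edge numerically for frozen visons, and observed a spherical depletion region when the visons relax around one spinon. Assuming that shape, they obtained a radius $\xi\sim T^{-1/5}$. Both works describe a finite density $\rho$ of spinons by giving each one its own region. In 3D these regions would fill the system at $\rho\sim T^{3/5}$.

Here we derive the depletion effect from the Hamiltonian, with many spinons and with the hard-core constraint retained. No shape is assumed. We find that the vison entropy is twice the value used in Ref. [4], that spinons bind into droplets, and that the visons are fully expelled only at the much larger density $\rho\sim T^{1/2}$.

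The one-spinon problem is analogous to a random walk among traps. Its free energy was found by Donsker and Varadhan [5], and confinement to a ball is known [6]. We borrow the idea of coarse graining the obstacles from that literature, and the treatment of flux as a potential barrier from Nakamura [7]. The energy of a dilute Bose gas without a gauge field is known in the continuum [8], in a fixed trap [9], and on lattices [10]. We use the separation of kinetic energy into parts near and far from other particles, due to Lieb and Seiringer [11]. What is new here is a many-body result in which the confining region is itself a fluctuating variable. Physically, the merging resembles phase separation in doped magnets [12].

Section II defines the model, and Sec. III derives the effective free energy. We treat finite droplets in Sec. IV and finite densities in Sec. V, and conclude in Sec. VI. The longer estimates are in the appendices.

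## II. Model

Consider a periodic cubic lattice with $V=L^3$ sites and bond signs $\sigma_{xy}=\pm1$. A plaquette carries a vison, $n_p=1$, when the product of its four signs is $-1$. The spinons are hard-core bosons with Hamiltonian

$$
H_\sigma=\sum_{\langle xy\rangle}(b_x-\sigma_{xy}b_y)^\dagger(b_x-\sigma_{xy}b_y). \tag{1}
$$

This is the effective Hamiltonian of Ref. [4], with hopping $\eta_s=1$ and energies measured from the bottom of the vison-free band. As in the simulations of that work, the vison energy $\Delta_v$ is zero. We restore it in Appendix D. For $N=\rho V$ spinons,

$$
Z_N=\overline{\operatorname{tr}_N e^{-H_\sigma/T}},\qquad F_N=-T\ln Z_N, \tag{2}
$$

where the overline is the uniform average over signs. The Gibbs distribution gives weight proportional to $e^{-E/T}$ to each pair $(\sigma,\Psi)$, where $\Psi$ runs over an eigenbasis of $H_\sigma$ and has energy $E$.

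For a normalized state $\Psi$ and a set $Y$ of $N-1$ sites, put $u_Y(x)=\langle Y|b_x|\Psi\rangle$. The energy and local density are

$$
E=\sum_Y\sum_{\langle xy\rangle}|u_Y(x)-\sigma_{xy}u_Y(y)|^2,\qquad \nu(x)=\sum_Y|u_Y(x)|^2. \tag{3}
$$

The hard core means that $u_Y$ vanishes on $Y$.

We identify each site with the unit cube around it, so that lattice functions are step functions. Volumes are written $|\cdot|$, symmetric differences $\triangle$, and the $L^2$ norm $\|\cdot\|$. We set $D(f)=\sum_{\langle xy\rangle}|f(x)-f(y)|^2$, and write $D_Q$ when only bonds inside $Q$ are summed. Throughout, $T$ is small, and $c,C$ are positive constants independent of $T,N,L$.

## III. Effective free energy

Let $\mathcal G$ be the Green function of the lattice Laplacian on $\mathbb Z^3$, with $-\Delta\mathcal G=\delta_0$. Define

$$
g=1/\mathcal G(0)\simeq3.957,\qquad s=2\ln2,
$$

and

$$
\mathcal E[\phi]=\int\left(|\nabla\phi|^2+g\phi^4\right)+Ts\,|\{\phi>0\}|. \tag{4}
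$$

Let $\mathcal F_N$ be the infimum of $\mathcal E$ over nonnegative $H^1$ functions on the continuous torus with $\int\phi^2=N$. We set $\theta=T^{1/50}$ and work in the range

$$
L\ge T^{-1/5},\qquad e^{-1/\theta}\le\rho\le T^{2/5}. \tag{5}
$$

**Theorem 1.** *Uniformly in the range (5),*

$$
F_N=[1+O(\theta)]\,\mathcal F_N. \tag{6}
$$

To prove this, let $\epsilon=\mathcal F_N/N$. Since $g\phi^4+Ts\ge2\sqrt{gsT}\,\phi^2$,

$$
\epsilon\ge\mu_c\equiv2\sqrt{gsT}\simeq4.684\,T^{1/2}. \tag{7}
$$

For an upper bound, use the Dirichlet ground state of a ball of volume $NT^{-3/5}$ when $\rho\le T^{3/5}/2$, and a constant otherwise. This gives

$$
c\theta^{25}\le\epsilon\le C\theta^{20}. \tag{8}
$$

The lemmas below hold for any number $\epsilon$ satisfying Eq. (8), provided $L\ge T^{-1/5}$.

### A. Vison entropy

Call $\sigma$ *flat* on a set $\Omega$ if there are signs $\tau_x$ with $\sigma_{xy}=\tau_x\tau_y$ on every bond inside $\Omega$. If $\Omega$ contains $n$ bonds and has $k$ components, this has probability $2^{-(n-|\Omega|+k)}$. At least two bonds leave each component of a proper subset, so $n\le3|\Omega|-k$. The whole torus has $n=3V$ and $k=1$. For every $\Omega$, therefore,

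$$
\operatorname{Prob}(\sigma\text{ flat on }\Omega)\ge\tfrac12e^{-s|\Omega|}. \tag{9}
$$

Partition the lattice into cuboids, called *blocks*, with sides between $\theta^{-2}$ and $3\theta^{-2}$. A block is flat exactly when it contains no vison. We define the *depleted region* $G$ as the union of the flat blocks. Let $A$ be the union of the other blocks whose fraction of occupied plaquettes differs from $1/2$ by more than $\theta^{1/3}$.

A block $b$ contains at least $3(1-\theta^2)|b|$ bonds, so it is flat with probability at most $2^{-(2-3\theta^2)|b|}$. Each sign affects at most four plaquettes. By the bounded differences inequality, $b$ lies in $A$ with probability at most $2\exp(-2c_0\theta^{2/3}|b|)$, for some $c_0>0$. Define

$$
X(\sigma)=(1-\theta)s|G|+c_0\theta^{2/3}|A|.
$$

The blocks are independent, and each contributes a factor at most $1+e^{-1/\theta}$ to the average of $e^X$. Hence

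$$
\overline{e^X}\le\exp(Ve^{-1/\theta})\le e^N. \tag{10}
$$

### B. Spinon energy

In a block that is not flat, every site $x$ lies on a closed path inside the block with at most $C\theta^{-2}$ steps and sign product $-1$. Transporting $u_Y$ around this path bounds $2|u_Y(x)|$ by the sum of the absolute bond differences in Eq. (3) along it. Squaring and summing gives

$$
\sum_{x\notin G}\nu(x)\le C\theta^{-10}E. \tag{11}
$$

To treat the hard core, set $\rho_m=\epsilon/\theta$ and

$$
w(t)=\begin{cases}t^2,&t\le\rho_m,\\2\rho_mt-\rho_m^2,&t>\rho_m.\end{cases}
$$

This function is convex and has Lipschitz constant $2\rho_m$. The next two lemmas are proved in Appendix A.

**Lemma 1.** *For any $\sigma$ and any $N$-spinon state with $E\le3N\epsilon$, there is a nonnegative $\chi\in H^1$ such that*

$$
\|\chi-\sqrt\nu\|^2\le C\theta^6N,\qquad \int\left[|\nabla\chi|^2+gw(\chi^2)\right]\le E+C\theta N\epsilon.
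$$

**Lemma 2.** *Let $\psi\ge0$ be a lattice function with $\sum\psi^2=N$ and $\psi^2\le2\rho_m$. If $\sigma$ is flat on its support, there is an $N$-spinon state on that support with*

$$
E\le(1+C\theta)\Big[D(\psi)+g\sum\psi^4\Big]+C\theta N\epsilon.
$$

We also need to remove the small tails and high peaks of a density profile.

**Lemma 3.** *Suppose $\chi\ge0$, $\int\chi^2=[1+O(\theta)]N$, and $\int w(\chi^2)\le CN\epsilon$. Suppose a set $U$ satisfies $T|U|\le CN\epsilon$ and $\int_{U^c}\chi^2\le C\theta^3N$. With $t_0^2=\theta^2T/\epsilon$, define*

$$
\chi^\flat=c_\flat\min\{(\chi-t_0)_+,\sqrt{\rho_m}\},
$$

*normalized by $\|\chi^\flat\|^2=N$. Then $c_\flat=1+O(\theta)$, and*

$$
\int|(\chi^\flat)^2-\chi^2|\le C\theta N,\qquad |\{\chi^\flat>0\}\setminus U|\le C\theta N\epsilon/T.
$$

*Proof.* We have $\|\min(\chi,t_0)\|^2\le t_0^2|U|+C\theta^3N\le C\theta^2N$. Subtracting $t_0$ therefore removes at most $C\theta N$ from $\int\chi^2$. The upper cutoff removes at most $\rho_m^{-1}\int w(\chi^2)\le C\theta N$. Finally, $|\{\chi>t_0\}\setminus U|\le C\theta^3N/t_0^2$. ∎

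### C. Upper bound

Take $\phi$ with $\mathcal E[\phi]\le(1+\theta)N\epsilon$, and let $\chi$ be its average over each unit cube. The Jensen and Poincaré inequalities give

$$
D(\chi)\le\int|\nabla\phi|^2,\qquad\sum\chi^4\le\int\phi^4,\qquad\|\chi-\phi\|^2\le CN\epsilon.
$$

Apply Lemma 3 with $U=\{\phi>0\}$, and then Lemma 2 with $\psi=\chi^\flat$. In Eq. (2), keep only the configurations that are flat on the support of $\psi$. The variational principle and Eq. (9) yield

$$
F_N\le(1+C\theta)N\epsilon. \tag{12}
$$

### D. Lower bound and typical states

Consider any state with $E+Ts|G|\le3N\epsilon$. By Eq. (11), the function $\chi$ of Lemma 1 satisfies the hypotheses of Lemma 3 with $U=G$. Set $\phi=\chi^\flat$ and $S=\{\phi>0\}$. Since $|\nabla\phi|\le c_\flat|\nabla\chi|$ and $\phi^4\le c_\flat^4w(\chi^2)$,

$$
\int(|\nabla\phi|^2+g\phi^4)\le E+C\theta N\epsilon,\qquad|S\setminus G|\le C\theta N\epsilon/T. \tag{13}
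$$

Now $\mathcal E[\phi]\ge N\epsilon$, so

$$
E+Ts|G|\ge(1-C\theta)N\epsilon. \tag{14}
$$

This also holds trivially for all other states. The Hilbert space has dimension at most $(eV/N)^N$, and $N(2+1/\theta)\le\theta N\epsilon/T$. Equations (10) and (14) therefore give

$$
Z_N\le(eV/N)^N\,\overline{e^X}\,e^{-(1-C\theta)N\epsilon/T}\le e^{-(1-C'\theta)N\epsilon/T}. \tag{15}
$$

This proves Theorem 1. ∎

The same count shows that pairs with $E+TX>F_N+2\theta N\epsilon$ have total Gibbs probability at most $e^{-\theta N\epsilon/T}\le e^{-N/\theta}$. We call all other pairs *typical*. For a typical pair, Eqs. (12)–(14) and Lemmas 1 and 3 give

$$
\begin{aligned}
\mathcal E[\phi]&\le\mathcal F_N+C\theta N\epsilon,&\int|\phi^2-\nu|&\le C\theta N,\\
|S\triangle G|&\le C\theta N\epsilon/T,&|A|&\le C\theta^{1/3}N\epsilon/T.
\end{aligned} \tag{16}
$$

For the third bound, note that $\mathcal E[\phi]\ge N\epsilon$ and Eq. (13) force $|G|-|S|\le C\theta N\epsilon/T$. Near-minimizers of $\mathcal E$ thus describe both the spinon density and the depleted region.

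## IV. Spinon droplets

The natural length for $N$ spinons is

$$
\xi_N=\left(\frac{\pi N}{2sT}\right)^{1/5}=\left(\frac{\pi N}{4T\ln2}\right)^{1/5}. \tag{17}
$$

Writing $\phi(x)=(N/\xi_N^3)^{1/2}u(x/\xi_N)$ turns $\mathcal E$ into $(N/\xi_N^2)I_\gamma[u]$, where

$$
I_\gamma[u]=\int(|\nabla u|^2+\gamma u^4)+\frac\pi2|\{u>0\}|,\qquad\gamma=\frac{gN}{\xi_N}. \tag{18}
$$

The coupling $\gamma$ is proportional to $(N^4T)^{1/5}$. Let $e(q)$ be the minimum of $\int(|\nabla u|^2+qu^4)$ over normalized functions vanishing outside the unit ball, and put

$$
h_\gamma(a)=a^{-2}e(\gamma/a)+\tfrac23\pi^2a^3. \tag{19}
$$

Appendix B shows that $h_\gamma$ has a unique minimizer $a_\gamma$. It also shows that $I_\gamma$ has a unique normalized nonnegative minimizer $u_\gamma$ on $\mathbb R^3$, up to translation, whose support is a ball of radius $a_\gamma$.

**Theorem 2.** *Let $T\to0$ in the range (5), with $L/\xi_N\to\infty$ and $gN/\xi_N\to\gamma<\infty$. Then $\xi_N^2F_N/N\to h_\gamma(a_\gamma)$. For typical pairs, after a translation and a rescaling of lengths by $\xi_N$:*

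1. *the volume of the symmetric difference between $G$ and a single ball of radius $a_\gamma$ tends to zero;*
2. *the density $\xi_N^3\nu/N$ tends to $u_\gamma^2$ in $L^1$.*

*Proof.* Here $N\epsilon/T\le C\xi_N^3$. By Eq. (16), any sequence of typical pairs gives a minimizing sequence for $I_\gamma$ on tori of diverging size. Appendix B shows that such a sequence converges to $u_\gamma$ after translation, together with its supports and energies. Equations (6) and (16) transfer these statements to $F_N$, $G$, and $\nu$. ∎

For $N\ll T^{-1/4}$ we have $\gamma=0$, $e(0)=\pi^2$, and $a_0=1$. The droplet has radius $\xi_N$, and

$$
F_N=[1+o(1)]f_1N^{3/5},\qquad f_1=\frac{5\pi^2}{3}\left(\frac{4T\ln2}{\pi}\right)^{2/5}\simeq15.65\,T^{2/5}. \tag{20}
$$

Two spinons bind with free energy $(2-2^{3/5})f_1\simeq7.58\,T^{2/5}$, which is much larger than $T$.

For $N=1$, the radius is smaller than the asymptotic value of Ref. [4] by a factor $2^{1/5}$. The reason is that each site has three bonds and one gauge redundancy, giving entropy $2\ln2$ in place of $\ln2$.

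The published data offer a check. The effective model of Ref. [4] predicts two finite-size changes of shape, at $T=1.50\times10^{-4}$ and $7.67\times10^{-5}$. That model depends on $T$ only through its product with the entropy, so the correction halves these values, to $7.5\times10^{-5}$ and $3.8\times10^{-5}$. Both move much closer to the Monte Carlo values reported there, $6.1\times10^{-5}$ and $4.5\times10^{-5}$.

## V. Phase separation

### A. The liquid

In large droplets the hard core fixes the density. Define

$$
\rho_l=\sqrt{sT/g}\simeq0.592\,T^{1/2},\qquad\rho_+=\max(\rho,\rho_l). \tag{21}
$$

**Theorem 3.** *Fix $K$ and let $e^{-1/\theta}\le\rho\le K\rho_l$. For $L$ sufficiently large at the given $T$,*

$$
F_N/N=[1+O(\theta)]\left(g\rho_++Ts/\rho_+\right). \tag{22}
$$

*Every typical pair satisfies*

$$
\frac{|G|}{V}=[1+O(\theta^{1/2})]\frac{\rho}{\rho_+},\qquad\sum_x|\nu(x)-\rho_+\mathbf 1_G(x)|\le C\theta^{1/2}N, \tag{23}
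$$

$$
\frac1{3V}\sum_pn_p=\frac12\left(1-\frac\rho{\rho_+}\right)+O(\theta^{1/3}), \tag{24}
$$

*and, for every displacement $z$,*

$$
|G\triangle(G+z)|\le C\theta\,(1+T^{1/2}|z|^2)\,|G|. \tag{25}
$$

*The constants may depend on $K$.*

*Proof.* Completing the square gives

$$
\begin{aligned}
\mathcal E[\phi]-N\left(g\rho_++\frac{Ts}{\rho_+}\right)={}&\int|\nabla\phi|^2+g\int_S(\phi^2-\rho_+)^2\\
&+(g\rho_+^2-Ts)\left(\frac N{\rho_+}-|S|\right).
\end{aligned} \tag{26}
$$

The last term vanishes for $\rho\le\rho_l$. Otherwise it is nonnegative, because $N/\rho_+=V$. A slab of density $\rho_+$ with edges of unit width, or a constant if the slab fills the torus, makes the right-hand side $O(L^2)$. Theorem 1 now gives Eq. (22).

Both $\epsilon$ and $\rho_+$ are of order $T^{1/2}$. For a typical pair, each term on the right of Eq. (26) is at most $C\theta N\epsilon$. Hence

$$
\|\phi-\sqrt{\rho_+}\mathbf 1_S\|^2\le\rho_+^{-1}\int_S(\phi^2-\rho_+)^2\le C\theta N. \tag{27}
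$$

Together with Eq. (16), this proves Eq. (23). Combining Eq. (27) with $\|\phi(\cdot+z)-\phi\|^2\le|z|^2\int|\nabla\phi|^2$ gives Eq. (25).

Blocks in $G$ contain no visons, and blocks outside $G\cup A$ have vison fraction $1/2+O(\theta^{1/3})$. Plaquettes in $A$ or between blocks make up a fraction $O(\theta^{1/3})$ of the total. This proves Eq. (24). ∎

For $\rho<\rho_l$, adding spinons enlarges the depleted region while the density inside it stays at $\rho_l$. Equation (24) is the corresponding lever rule. Equation (25) shows that the domains are much larger than $T^{-1/4}$, and so much larger than a one-spinon region.

### B. The vapor

We now sum over all $N$ with weight $e^{\mu N/T}$. Let $\rho(\mu)$ be any limit point of the mean density as $L\to\infty$.

**Theorem 4.** *Fix $y\ge0$ with $y\ne1$, and set $\mu=y\mu_c$. As $T\to0$,*

$$
\rho(\mu)=\begin{cases}\exp\{-[1+o(1)]f_1/T\},&y<1,\\ [1+o(1)]\,y\rho_l,&y>1.\end{cases} \tag{28}
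$$

*Proof.* The case $y<1$ is treated in Appendix C. For $y>1$ we use the equivalence of ensembles for bounded finite-range interactions [13]: the limiting free energy per site $f(\rho)$ is convex, and $\rho(\mu)$ minimizes $f(\rho)-\mu\rho$.

By Eq. (22), $f(x\rho_l)/(Ts)$ tends to $2x$ for $x\le1$ and to $1+x^2$ for $x\ge1$. Also $\mu\rho_l=2yTs$. The limiting problem has the unique minimizer $x=y$, and convexity forces the minimizers to converge to it. ∎

## VI. Discussion and conclusions

We have determined the leading low-temperature behavior of dilute hard-core spinons in equilibrium with thermal visons. One functional describes a single spinon, finite droplets, and the bulk liquid. Although the only direct interaction between spinons is repulsive, they bind because they share the entropic cost of clearing the visons.

Independent depletion regions therefore do not describe equilibrium at any fixed power-law density below $\rho_l$. At $\rho\sim T^{3/5}$, where such regions would fill the system, the depleted fraction is only of order $T^{1/10}$. At fixed density, Eq. (24) places the disappearance of the visons at $T\simeq2.85\,\eta_s\rho^2$.

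These results assume that the spinon number is conserved while the system equilibrates. They apply to an excess spinon population when annihilation is slower than the merging of droplets. When annihilation is faster, the kinetic scenario of Refs. [3,4] is a separate question.

The error exponent $1/50$ is not optimized, and our bounds are not numerically useful at simulated temperatures. Theorem 4 shows that the density rises from exponentially small values to $\rho_l$ within a window of $\mu$ whose relative width vanishes with $T$. We have not proved a strict discontinuity at fixed $T>0$, nor superfluidity of the liquid.

## Appendix A: Energy of hard-core spinons

We use the standard facts $D(\mathcal G)=\mathcal G(0)$, $0<\mathcal G(x)\le C/|x|$, and $|\nabla\mathcal G(x)|\le C/|x|^2$ [14]. Write $[f]_Q$ for the mean over $Q$. On cuboids of bounded aspect ratio, the discrete Sobolev and Poincaré inequalities read

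$$
\|f-[f]_Q\|_{\ell^6(Q)}^2\le CD_Q(f),\qquad\|f-[f]_Q\|_{\ell^2(Q)}^2\le C|Q|^{2/3}D_Q(f). \tag{A1}
$$

### 1. Proof of Lemma 1

Put $f_Y=|u_Y|$. Equation (3) gives $\sum_YD(f_Y)\le E$. Set

$$
r=\lceil\theta^{-4}\rceil,\qquad R=\lceil(\theta\epsilon)^{-1/3}\rceil,\qquad M=\lceil16\rho_mR^3\rceil\le C\theta^{-2}.
$$

By Eq. (8), $r\ll R\ll L$. Partition the lattice into cuboids $B$, called *cells*, with sides between $R$ and $2R$. Let $B^*$ be $B$ enlarged by $R$ on each side. Distances below are in the maximum norm.

*(i) Cost of one zero.* Let $Q$ be the cube of radius $r$ about the origin, and suppose $f(0)=0$. Put $h=[f]_Q-f$. Choose $0\le\zeta\le1$ equal to one for $|x|\le r/2$ and zero for $|x|\ge r$, with $|\nabla\zeta|\le C/r$. Summation by parts and the Cauchy–Schwarz inequality give

$$
|h(0)|=\Big|\sum\nabla\mathcal G\cdot\nabla(\zeta h)\Big|\le\sqrt{\mathcal G(0)D_Q(f)}+Cr^{-3/2}\|h\|_{\ell^2(Q)}.
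$$

By Eq. (A1),

$$
D_Q(f)\ge(1-Cr^{-1/2})\,g\,[f]_Q^2. \tag{A2}
$$

*(ii) Close pairs.* Call a point of a configuration *isolated* if no other point lies within distance $2r$. If $x$ is within $2r$ of $Y$, a path of at most $6r$ bonds joins it to a zero of $f_Y$. Thus $f_Y(x)^2$ is at most $6r$ times the gradient energy in the cube of radius $2r$ about $x$. The expected number of spinons that are not isolated is therefore

$$
\sum_Y\sum_{\operatorname{dist}(x,Y)\le2r}f_Y(x)^2\le Cr^4E. \tag{A3}
$$

*(iii) Energy near other spinons.* For each $Y$ and each cell $B$, select as many isolated points of $Y$ in $B$ as possible, up to $M$. Call their number $k_B(Y)$. The cubes $Q_y$ of radius $r$ about the selected points are disjoint. Split $D=D_{\rm in}+D_{\rm out}$ according to whether a bond lies inside one of these cubes.

For $y\in B$, compare both $[f_Y]_{Q_y}$ and $[f_Y^2]_B^{1/2}$ with $[f_Y]_{B^*}$. Hölder's inequality and Eq. (A1) give

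$$
\left|[f_Y]_{Q_y}-[f_Y^2]_B^{1/2}\right|^2\le CD_{B^*}(f_Y)/r.
$$

Insert this in Eq. (A2), using $a^2\ge(1-\theta)b^2-(a-b)^2/\theta$ and $M/(\theta r)\le C\theta$. We obtain

$$
D_{\rm in}(f_Y)\ge(1-C\theta)\,g\sum_Bk_B(Y)[f_Y^2]_B-C\theta D(f_Y). \tag{A4}
$$

In an $N$-spinon configuration, let $m_B$ be the number of spinons in $B$, and $m_B'$ the number of isolated ones. Removing any one spinon leaves a set $Y$ with $k_B(Y)\ge\min(m_B',M)-1$. With angular brackets denoting expectation in $\Psi$,

$$
\sum_Yk_B(Y)[f_Y^2]_B\ge\frac{\langle m_B'\min(m_B',M)-m_B\rangle}{|B|}\ge|B|\,w\!\left(\frac{\langle m_B'\rangle}{|B|}\right)-\frac{\langle m_B\rangle}{|B|}.
$$

The second step uses $M\ge2\rho_m|B|$ and the convexity of $w$. The last terms sum to at most $N/R^3\le\theta N\epsilon$. By Eq. (A3), replacing $m_B'$ by $m_B$ costs at most $C\rho_mr^4E\le C\theta^3N\epsilon$ in total. Let $\tilde\nu$ be the cell average of $\nu$. Then

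$$
g\int w(\tilde\nu)\le\sum_YD_{\rm in}(f_Y)+C\theta N\epsilon. \tag{A5}
$$

*(iv) The remaining energy.* Let $\tilde f_Y(x)$ be the mean of $f_Y$ over the cube of radius $R$ about $x$. A bond difference of $\tilde f_Y$ is an average over parallel bonds. The fraction of these that lie in the selected cubes is at most $CMr^3/R^3\le C\theta^7$.

Split this average into its outer and inner parts $a$ and $b$, and use $(a+b)^2\le(1+\theta)a^2+(1+1/\theta)b^2$. Applying Cauchy–Schwarz to each part and summing over bonds gives

$$
D(\tilde f_Y)\le D_{\rm out}(f_Y)+C\theta D(f_Y). \tag{A6}
$$

Define $\psi=(\sum_Y\tilde f_Y^2)^{1/2}$ and let $\chi$ be its trilinear interpolation. Convexity and the triangle inequality give

$$
\int|\nabla\chi|^2\le D(\psi)\le\sum_YD(\tilde f_Y). \tag{A7}
$$

Likewise $D(\sqrt\nu)\le E$. We also have $\|\tilde f_Y-f_Y\|^2\le CR^2D(f_Y)$ and $\|\chi-\psi\|^2\le CD(\psi)$. With Eq. (A1), these show that the squared distances between $\chi$, $\sqrt\nu$, and $\sqrt{\tilde\nu}$ are all at most $CR^2E\le C\theta^6N$.

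Consequently $\int|w(\chi^2)-w(\tilde\nu)|\le C\rho_m\theta^3N\le C\theta N\epsilon$. Combining Eqs. (A5)–(A7) proves the lemma. ∎

### 2. Proof of Lemma 2

A gauge transformation reduces the problem to $\sigma=1$, since the signs on bonds leaving the support do not affect the energy. Let $\delta=\max_{|x|\ge1/\theta}\mathcal G(x)\le C\theta$, and set

$$
j(x)=1-\frac{(\mathcal G(x)-\delta)_+}{\mathcal G(0)-\delta}.
$$

Then $0\le j\le1$, $j(0)=0$, $j=1$ for $|x|\ge1/\theta$, and $D(j)\le(1+C\theta)g$. For $n\le N$, consider the Jastrow states

$$
\Psi_n=\prod_{i\le n}\frac{\psi(x_i)}{\sqrt N}\prod_{i<k\le n}j(x_i-x_k),\qquad z_n=\sum_{x_1,\dots,x_n}\Psi_n^2.
$$

Summing over the last coordinate gives $(1-C\rho_m\theta^{-3})z_{n-1}\le z_n\le z_{n-1}$.

Draw $Y$ from $\Psi_{N-1}^2/z_{N-1}$. Dropping the factors $j$ that involve one or two marked particles bounds its one- and two-point densities by $(1+C\theta)\psi(y)^2$ and $(1+C\theta)\psi(y)^2\psi(y')^2$. With $J(x)=\prod_{y\in Y}j(x-y)$, Eq. (3) gives

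$$
E=\frac{z_{N-1}}{z_N}\,\mathbb E_YD(\psi J).
$$

On a bond starting at $x$,

$$
|\nabla(\psi J)|^2\le\left(1+\theta^{-1}\mathbf 1_{\nabla J\ne0}\right)|\nabla\psi|^2+(1+\theta)\psi(x)^2\Big(\sum_{y\in Y}|\nabla j(x-y)|\Big)^2.
$$

The probability that $\nabla J\ne0$ is at most $C\rho_m\theta^{-3}$, so the first term contributes at most $(1+C\theta)D(\psi)$. In the second, the terms with $y=y'$ contribute at most $(1+C\theta)D(j)\sum\psi^4$, by Cauchy–Schwarz. Those with $y\ne y'$ contribute at most $CN\rho_m^2\theta^{-6}\le C\theta N\epsilon$. ∎

## Appendix B: Shape of the droplet

*Radius.* The minimizer $u$ defining $e(q)$ is positive, unique, and radial, by the usual convexity argument in $u^2$ [9]. Thus $e'(q)=\int u^4$. For $\gamma>0$ and $q=\gamma/a$, the condition $h_\gamma'(a)=0$ reads

$$
2q^5e(q)+q^6e'(q)=2\pi^2\gamma^5. \tag{B1}
$$

The function $v=\sqrt q\,u$ solves $-\Delta v+2v^3=\lambda v$, with $\int v^2=q$ and $\int v^4=q^2e'(q)$.

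Such solutions are pointwise ordered. Indeed, suppose $\lambda_1\le\lambda_2$ and $v_1>v_2$ on a maximal shell or ball. Green's identity makes the integral of $v_1\Delta v_2-v_2\Delta v_1$ over this set nonnegative, whereas the equations make it negative.

It follows that $q^2e'(q)$ increases with $q$, so the left side of Eq. (B1) is strictly increasing. Since $h_\gamma$ diverges at zero and at infinity, its minimizer is unique. The case $\gamma=0$ is explicit.

*Shape.* Let $u^*$ be the symmetric decreasing rearrangement of $u$, with support of radius $a$. The Pólya–Szegő inequality gives $I_\gamma[u]\ge I_\gamma[u^*]\ge h_\gamma(a)$. The minimum is therefore $h_\gamma(a_\gamma)$, attained by the ball minimizer $u_\gamma$, and every minimizer has $u^*=u_\gamma$.

Equality of the gradient energies forces $u$ to be a translate of $u^*$, provided the set where $\nabla u^*=0$ and $0<u^*<\max u^*$ has measure zero [15]. This holds because $u_\gamma$ is analytic and nonconstant inside its ball.

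*Convergence.* Consider a normalized sequence of bounded energy on tori of side $\ell\to\infty$. In each direction, some slab of width $\sqrt\ell$ carries vanishing mass $\int u^2$. Multiply by cutoffs that vanish only on the midplanes of these slabs and have gradient $O(\ell^{-1/2})$. This gives functions on $\mathbb R^3$ with the same support volume, mass $1-o(1)$, and energy larger by at most $o(1)$. The infimum on the torus thus tends to $h_\gamma(a_\gamma)$, and it suffices to consider minimizing sequences $u_n$ on $\mathbb R^3$.

Let $I(m)$ be the infimum at mass $m$. For $0<m<1$, the dilation $u(m^{1/3}x)$ gives

$$
mI(1)\le I_\gamma[u]-(1-m^{2/3})\int|\nabla u|^2.
$$

By the Faber–Krahn inequality, the last integral stays positive when the support volume is bounded. Hence $I(m)>mI(1)$.

A bounded sequence in $H^1(\mathbb R^3)$ either tends to zero in $L^4$ or has a translated subsequence with a nonzero weak limit [16]. The first option is excluded by $1\le|\{u_n>0\}|\int u_n^4$. Let the limit have mass $m>0$.

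If $m<1$, choose radii $R_n\to\infty$ so slowly that the masses within $R_n$ and $3R_n$ both tend to $m$. Cutting off smoothly at $2R_n$ produces two functions with disjoint supports. This gives $I(1)\ge I(m)+I(1-m)>I(1)$, a contradiction.

Thus $m=1$, and the subsequence converges in $L^2$ and, after a further extraction, almost everywhere. Each term of $I_\gamma$ is lower semicontinuous, so the limit is a minimizer and each term converges. In particular, the support volumes converge. Almost every point of the limiting ball eventually belongs to $\{u_n>0\}$, so the symmetric difference has vanishing volume.

## Appendix C: World-line calculation of the vapor density

Expand the grand-canonical trace in the hopping. A periodic history of $N$ spinons has weight $e^{(\mu-6)N/T}$, times the measure on hopping times, times the product of the signs crossed. Averaging over $\sigma$ keeps exactly those histories that cross every bond an even number of times. Their weights are positive.

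The visited sites and crossed bonds split into connected clusters. Weights factorize over clusters, and deleting a cluster leaves an allowed history. The probability $p_0$ that the origin is ever visited therefore satisfies

$$
\rho\le p_0\le\sum_{N\ge1}e^{\mu N/T}W_N, \tag{C1}
$$

where $W_N$ is the total weight, at $\mu=0$, of $N$-spinon clusters through the origin.

Put $\epsilon_N=\max\{\mu_c,(1-\theta)f_1N^{-2/5}\}$. At fixed $T$ the second entry dominates for only finitely many $N$. Equation (7) and the cutting argument of Appendix B, with the quartic term dropped, give $\mathcal F_N\ge N\epsilon_N$ for all $N$ once $L$ is large.

The proof of Eq. (15) applies with $\epsilon=\epsilon_N$ to spinons confined to any set $\Omega$ with $|\Omega|\le Ne^{1/\theta}$. One counts only the blocks that meet $\Omega$. The confined partition function obeys

$$
Z_N(\Omega)\le e^{-(1-C\theta)N\epsilon_N/T}. \tag{C2}
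$$

A cluster with $k$ hops has at most $k+1$ sites. There are at most $C^{k+1}$ choices for these sites and their initial occupations, and at most $6N$ choices per hop. Its total weight is at most $Ce^{-6N/T}(CN/T)^k/k!$. For a large constant $C_1$, the sum over $k>C_1N/T$ is at most $e^{-6N/T}$.

If $k\le C_1N/T$, traverse a spanning tree of the cluster, starting at the origin. Every $\lceil1/T\rceil$ steps, record the current box in a grid of spacing of order $1/T$. There are at most $e^{CN}$ possible records. The recorded boxes and their neighbors cover the cluster and have volume at most $CNT^{-3}$. Equation (C2) then gives

$$
W_N\le e^{CN}e^{-(1-C\theta)N\epsilon_N/T}+e^{-6N/T}\le e^{-(1-C'\theta)N\epsilon_N/T}.
$$

Let $y<1$, and fix $N_0$ with $(1-y)N_0^{3/5}\ge4$. For $N\le N_0$ we have $\mu N=o(f_1)$, so each term of Eq. (C1) is at most $e^{-[1-o(1)]f_1/T}$. For $N>N_0$, the bound $\mu\le y\epsilon_N$ makes each term at most $\exp[-(1-y)f_1N^{3/5}/(2T)]$. Summing,

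$$
\rho\le p_0\le e^{-[1-o(1)]f_1/T}.
$$

For the reverse inequality, apply Sec. III C to the one-spinon ball. This gives a set $\Omega$ with $|\Omega|\le CT^{-3/5}$ and $Z_1(\Omega)\ge e^{-[1+o(1)]f_1/T}$. The set is never visited with probability at least $1-|\Omega|p_0\ge1/2$. To any such history we may add an allowed one-spinon history inside $\Omega$, and this operation is injective. By translation invariance,

$$
\rho|\Omega|\ge\tfrac12e^{\mu/T}Z_1(\Omega).
$$

This completes the proof of Theorem 4. ∎

## Appendix D: Finite vison energy

Fix $\kappa=\Delta_v/T\ge0$, and take the average in Eq. (2) with normalized weight proportional to $\exp(-\kappa\sum_pn_p)$. Define

$$
s(\kappa)=\lim_{L\to\infty}\frac1V\ln\sum_{\text{allowed }\{n_p\}}e^{-\kappa\sum_pn_p}.
$$

This is positive, since well-separated elementary loops can be added independently. Theorems 1–3, apart from Eq. (24), remain valid with $s$ replaced by $s(\kappa)$ and constants depending on $\kappa$. Only the two probability estimates change.

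Bond interactions are bounded and of finite range. Tiling a large box with copies of a block $b$ shows that its logarithmic pattern sum is $s(\kappa)|b|+O(\theta^2|b|)$. Conditioning on all bonds not inside $b$ changes log probabilities by the same surface order. The conditional probability that $b$ is flat is therefore $\exp[-s(\kappa)|b|+O(\theta^2|b|)]$. Expanding $e^X$ over subsets of flat blocks gives Eq. (10), with the term in $A$ omitted.

For a union $\Omega$ of blocks, first require every block to be flat. Then fix the $O(\theta^2|\Omega|)$ connecting signs to match, each of which has conditional probability at least $c$. Thus $\Omega$ is flat with probability at least $\exp[-(s(\kappa)+C\theta^2)|\Omega|]$.

It remains to bound the volume of the blocks that meet the trial support in Sec. III C. Those on which $\phi>0$ on a fraction at least $1-\theta$ have total volume at most $(1+2\theta)|\{\phi>0\}|$. In each of the others, $\phi$ vanishes on a fraction at least $\theta$, and the Poincaré inequality gives

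$$
t_0^2\le\int_b\phi^2\le C\theta^{-5}\int_b|\nabla\phi|^2.
$$

Their total volume is at most $C\theta^{-11}N\epsilon/t_0^2\le C\theta N\epsilon/T$. Equation (12) follows as before.

## References

1. L. Savary and L. Balents, Rep. Prog. Phys. **80**, 016502 (2017).
2. O. Hart, Y. Wan, and C. Castelnovo, arXiv:1909.08633.
3. O. Hart, Y. Wan, and C. Castelnovo, arXiv:1911.06331.
4. M. Kim, G. De Tomasi, and C. Castelnovo, arXiv:2209.00601.
5. M. D. Donsker and S. R. S. Varadhan, Commun. Pure Appl. Math. **32**, 721 (1979).
6. E. Bolthausen, Ann. Probab. **22**, 875 (1994); A.-S. Sznitman, *Brownian Motion, Obstacles and Random Media* (Springer, 1998); T. Povel, Probab. Theory Relat. Fields **114**, 177 (1999); N. Berestycki and R. Cerf, arXiv:1811.04700; J. Ding, R. Fukushima, R. Sun, and C. Xu, arXiv:1806.08319.
7. S. Nakamura, Ann. Henri Poincaré **1**, 823 (2000).
8. F. J. Dyson, Phys. Rev. **106**, 20 (1957); E. H. Lieb and J. Yngvason, Phys. Rev. Lett. **80**, 2504 (1998).
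9. E. H. Lieb, R. Seiringer, and J. Yngvason, Phys. Rev. A **61**, 043602 (2000).
10. N. Mokrzański, M. Napiórkowski, and J. Wojtkiewicz, arXiv:2602.16566.
11. E. H. Lieb and R. Seiringer, Phys. Rev. Lett. **88**, 170409 (2002).
12. P. B. Visscher, Phys. Rev. B **10**, 943 (1974); V. J. Emery, S. A. Kivelson, and H. Q. Lin, Phys. Rev. Lett. **64**, 475 (1990).
13. D. Ruelle, *Statistical Mechanics: Rigorous Results* (Benjamin, 1969).
14. G. F. Lawler and V. Limic, *Random Walk: A Modern Introduction* (Cambridge University Press, 2010).
15. J. E. Brothers and W. P. Ziemer, J. Reine Angew. Math. **384**, 153 (1988); A. Burchard and A. Ferone, Indiana Univ. Math. J. **64**, 1447 (2015).
16. P.-L. Lions, Ann. Inst. H. Poincaré Anal. Non Linéaire **1**, 109 and 223 (1984).
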